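\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks[1]

\begin{document}

\title[Amenability and the growth of Haar weights]{Amenability properties of hypergroup algebras and the growth of the Haar weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
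Orthogonal polynomials with nonnegative linearization, and more generally discrete hypergroups, give rise to $L^1$-algebras whose amenability properties have mostly been determined one family at a time. We relate these properties to the growth of the Haar weights $h$. Our main result is that amenability of the $L^1$-algebra forces $h$ to be bounded, for every unimodular discrete hypergroup. The earlier general results only excluded weights which tend to infinity. We then characterize amenability for all polynomial hypergroups whose orthogonalization measure is essentially supported on finitely many intervals. For symmetric polynomials with dual space $[-1,1]$, the criterion is $\sum|c_n-1/2|<\infty$, where $c_n$ are the recurrence coefficients. Moreover, we show that $h(n)=o(\sqrt n)$ always implies weak amenability, and that linear growth is the threshold for weak amenability under a mild condition on the measure. For monotone recurrence coefficients, right character amenability is equivalent to boundedness of $h$, and quadratic growth is the threshold for point amenability. The proofs use a decomposition of the structure constants according to their size, right limits of Jacobi matrices and Tur\'an determinants.
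\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

By a theorem of Johnson, the group algebra $L^1(G)$ is amenable exactly when the group $G$ is amenable \cite{Jo72a}. In particular, commutativity of $G$ is sufficient. For hypergroups this is far from true. The Chebyshev polynomials of the first kind and the Legendre polynomials both induce commutative hypergroups on $\N_0$, with Haar weights $h(n)=2$ and $h(n)=2n+1$ for $n\in\N$. Only the first of the two $L^1$-algebras is amenable \cite{La07}.

Lasser showed that $h(n)\to\infty$ rules out amenability for every polynomial hypergroup \cite[Theorem 3]{La07}. Alaghmandan extended this to infinite commutative discrete hypergroups with Reiter's property $(P_2)$ \cite[Theorem 5.1]{Al17}, and this is still the general criterion in use, cf.\ \cite{Vu26}. Gr{\o}nb{\ae}k's theorem on weighted group algebras \cite{Gr90} suggests a stronger statement, namely that amenability should force $h$ to be \emph{bounded}. On a group, submultiplicativity carries a bound for the weight from a large subset to the whole group. Haar weights need not be submultiplicative, so a different argument is required.

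For weak amenability and point amenability, Kahler determined the exact parameter regions for the Jacobi, symmetric Pollaczek and associated ultraspherical polynomials \cite{Ka15}, and later for the associated symmetric Pollaczek polynomials \cite{Ka18}. The latter paper is our starting point. It shows that the recurrence coefficients of this family are increasing, and it settles the amenability properties by further estimates which are specific to the family. One would like to know the law behind these parameter regions.

In this paper, we prove the boundedness statement for all unimodular discrete hypergroups. For polynomial hypergroups with a continuous part of the spectrum, we then identify the growth rates $1$, $n$ and $n^2$ as the thresholds for amenability, weak amenability and point amenability, under regularity conditions stated below. Some such condition is necessary: the little $q$-Legendre polynomials have a discrete measure and exponentially growing weights, and their $L^1$-algebra is weakly amenable and right character amenable \cite{Ka20}.

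\subsection{Setting and basics about discrete and polynomial hypergroups}

A discrete hypergroup \cite{BH95} is a set $X$ with an involution $x\mapsto\bar x$ and an associative product
\begin{equation*}
\eps_x\eps_y=\sum_{z\in X}g(x,y;z)\eps_z
\end{equation*}
of the point masses, where each $g(x,y;\cdot)$ is a finitely supported probability vector. One requires that there is a unit $\eps_e$, that $g(\bar y,\bar x;\bar z)=g(x,y;z)$, and that $g(x,y;e)>0$ if and only if $y=\bar x$. The Haar weights are
\begin{equation*}
h(x):=\frac{1}{g(\bar x,x;e)}\geq1.
\end{equation*}
$X$ is unimodular if $h(\bar x)\equiv h(x)$, which is automatic if $X$ is commutative. Via $f\mapsto\sum f(x)h(x)\eps_x$, we identify the $L^1$-algebra $\ell^1(h)$ with the Banach algebra of all sums $\sum f_x\eps_x$ with finite norm $\sum|f_x|$.

Now let $P_0(x)=1$, $P_1(x)=x$ and
\begin{equation*}
xP_n(x)=a_nP_{n+1}(x)+b_nP_n(x)+c_nP_{n-1}(x)\quad(n\in\N),
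\end{equation*}
where $a_n,c_n>0$, $b_n\geq0$ and $a_n+b_n+c_n=1$. Put $a_0:=1$ and $b_0:=c_0:=0$. The sequence is called symmetric if $b_n\equiv0$. We always assume `property (P)': all coefficients in the expansions $P_mP_n=\sum_kg(m,n;k)P_k$ are nonnegative. Then $\N_0$ is a commutative hypergroup with trivial involution, a polynomial hypergroup in the sense of Lasser \cite{La83}. The normalization $P_1(x)=x$ can always be reached by an affine change of the variable. We use the following notation and facts.
\begin{itemize}
\item $\mu$ is the orthogonalization (probability) measure, and $\mu'$ is the density of its absolutely continuous part. We write $S:=\supp\mu$, and $E$ is the set of accumulation points of $S$. The dual space $\widehat{\N_0}:=\{x\in\mathbb{R}:\sup_n|P_n(x)|\leq1\}$ satisfies $S\subseteq\widehat{\N_0}\subseteq[-1,1]$.
\item One has $h(n)=1/\int P_n^2\dd\mu$ and $c_{n+1}h(n+1)=a_nh(n)$. We put $H(n):=\sum_{j=0}^nh(j)$.
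\item We regard $\ell^1(h)$ as the algebra of functions $f=\sum f_nP_n$ on $\widehat{\N_0}$ with $\|f\|:=\sum|f_n|<\infty$. Since $f_n=h(n)\int fP_n\dd\mu$, such a function is determined by its values on $S$.
\item The orthonormal polynomials $p_n:=\sqrt{h(n)}P_n$ satisfy
\begin{equation*}
xp_n=r_{n+1}p_{n+1}+b_np_n+r_np_{n-1},\qquad r_n:=\sqrt{c_na_{n-1}},\quad r_0:=0.
\end{equation*}
The Christoffel--Darboux formula gives
\begin{equation}\label{eq:CD}
K_n:=\sum_{j=0}^np_j^2=a_nh(n)(P_{n+1}'P_n-P_n'P_{n+1}).
\end{equation}
\item If $h$ is bounded, then the structure space of $\ell^1(h)$ is $S$, so $\widehat{\N_0}=S$. Indeed, $\|q^m\|\leq\sqrt{H(m\deg q)}\max_S|q|^m$ for every polynomial $q$, and $S$ is polynomially convex.
\end{itemize}

\subsection{Main results and outline of the paper}

Section~\ref{sec:prelim} collects the known results which we need. In Section~\ref{sec:bounded}, we prove our main result (Theorem~\ref{thm:bounded}): for every unimodular discrete hypergroup,
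\begin{equation*}
\ell^1(h)\text{ amenable}\quad\Longrightarrow\quad\sup_{x\in X}h(x)<\infty.
\end{equation*}
Neither commutativity nor a Reiter condition is assumed.

The remaining sections concern polynomial hypergroups. In Section~\ref{sec:amen}, we characterize amenability whenever $E$ is a finite union of intervals (Theorem~\ref{thm:amen}). For symmetric sequences with $\widehat{\N_0}=[-1,1]$, the result reads
\begin{equation*}
\ell^1(h)\text{ amenable}\quad\Longleftrightarrow\quad\sum_{n=1}^\infty\left|c_n-\frac12\right|<\infty.
\end{equation*}
Lasser and Perreiter obtained amenable examples from isomorphisms with the Chebyshev algebra \cite{LP10}. It turns out that there are no other examples in this class (Corollary~\ref{cor:baxter}).

Section~\ref{sec:weak} deals with weak amenability. Kahler's sufficient criterion \cite[Theorem 2.3]{Ka15} requires $h(n)=\mathcal{O}(n^\beta)$ for some $\beta<1$, together with conditions on $\mu$, on the expansions of the derivatives $P_n'$ and on the $L^4$-norms of the $p_n$. His necessary criterion \cite[Theorem 2.2]{Ka15} concerns global smoothness of $\mu'$. Theorem~\ref{thm:weak} shows that $h(n)=o(\sqrt n)$ suffices without any further assumption. It also shows that the critical exponent is exactly $1$ as soon as $\mu'$ is locally bounded away from zero on a nonempty open set of full Lebesgue measure in $S$.

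In Section~\ref{sec:BV}, we consider symmetric sequences for which $(c_n)$ has bounded variation (Theorem~\ref{thm:BV}). This includes all nondecreasing sequences with $c_n\leq1/2$, for which property (P) holds by Szwarc's criterion \cite{Sz92}. If $h(n)\asymp n^\beta$ in this class, then $\ell^1(h)$ is
\begin{itemize}
\item amenable, or right character amenable, if and only if $\beta=0$,
\item weakly amenable if and only if $\beta<1$,
\item point amenable if and only if $\beta<2$.
\end{itemize}
The parameter regions of \cite{Ka18} can then be read off from the Haar weights (Remark~\ref{rem:poll}). Remark~\ref{rem:limits} lists the cases which our results do not decide.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be a unital Banach algebra, and let $\pi:A\hat\otimes A\to A$ be the product map.
\begin{itemize}
\item $A$ is amenable if and only if it has a bounded approximate diagonal, i.e., a bounded net $(m_i)\subseteq A\hat\otimes A$ with $\pi(m_i)\to1$ and $a\cdot m_i-m_i\cdot a\to0$ for all $a\in A$ \cite{Jo72b}. It is enough to check the last condition on generators. For $A=\ell^1(h)$, one has $A\hat\otimes A=\ell^1(X\times X)$ isometrically.
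\item $A$ is right character amenable if and only if for every character $\psi$ there is a bounded net $(u_i)\subseteq A$ with $\psi(u_i)=1$ and $au_i-\psi(a)u_i\to0$ for all $a\in A$ \cite[Theorem 1.4]{KLP08}.
\item A commutative $A$ is weakly amenable if it has no nonzero bounded derivation into $A^*$ \cite{BCD87}.
\end{itemize}
For a polynomial hypergroup, $\ell^1(h)$ is called point amenable if no $x\in\widehat{\N_0}$ admits a nonzero bounded point derivation. Amenability implies weak amenability and right character amenability, and each of these two implies point amenability, cf.\ \cite[Section 2]{Ka18}.

We call a linear functional $\varphi$ on $\mathbb{C}[x]$ \emph{admissible} if
\begin{equation*}
\sup_{m,n\in\N_0}|\varphi(P_m'P_n)|<\infty.
\end{equation*}
In this case, $q\mapsto\varphi(pq)$ is admissible for every polynomial $p$. The formula $D(p)(q)=\varphi(p'q)$ gives a bijection between admissible functionals and bounded derivations $D:\ell^1(h)\to\ell^1(h)^*$. This is part (i) of the next proposition, cf.\ \cite[Theorem 2]{La07}. Parts (ii) and (iii) are \cite[Theorem 1]{La09} and \cite[Proposition 2.1]{Ka15}.

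\begin{proposition}\label{prp:known}
\begin{enumerate}[(i)]
\item $\ell^1(h)$ is weakly amenable if and only if $0$ is the only admissible functional.
\item A point $x\in\widehat{\N_0}$ admits a nonzero bounded point derivation if and only if $(P_n'(x))_{n\in\N_0}$ is bounded.
\item If $(P_n)$ is symmetric and $\limsup_nc_n<1/2$, then $\ell^1(h)$ is not point amenable.
\end{enumerate}
\end{proposition}

Outside Section~\ref{sec:bounded}, the letter $C$ denotes positive constants which may change from line to line, and `a.e.' refers to Lebesgue measure unless stated otherwise. Let $T_N$ be the Chebyshev polynomials of the first kind. For odd $N$, the polynomial $q_N(t):=(-1)^{(N-1)/2}\,2T_N(t/2)/(Nt)$ has degree $N-1$ and satisfies $q_N(2\sin s)=\sin(Ns)/(N\sin s)$. Hence
\begin{equation}\label{eq:qN}
q_N(0)=1,\qquad|q_N(t)|\leq\frac{3}{1+N|t|}\quad(|t|\leq2).
\end{equation}
Let $U\subseteq S$ be the open set of all points which have a neighborhood on which $\mu'$ is a.e.\ bounded below by a positive constant. The following estimates are classical, cf.\ \cite{MN80}.

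\begin{lemma}\label{lma:christoffel}
\begin{enumerate}[(i)]
\item $\limsup_nn/K_n(x)\leq C\mu'(x)<\infty$ for a.e.\ $x\in[-1,1]$.
\item $K_n=\mathcal{O}(n)$ uniformly on compact subsets of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
$1/K_n(x)$ is the minimum of $\int|q|^2\dd\mu$ over all polynomials with $\deg q\leq n$ and $q(x)=1$. For (i), take $q(y)=q_N(y-x)$ with $N\in\{n,n+1\}$ odd. By \eqref{eq:qN}, $n/K_n(x)$ is at most a constant times the Poisson integral of $\mu$ at $x+i/N$, which tends to $\mu'(x)$ a.e. For (ii), compare $\mu$ with a multiple of the Lebesgue measure of a small interval, and use that the orthonormal Legendre polynomials are uniformly bounded on compact subsets of $(-1,1)$.
\end{proof}

Put $\omega_n:=(r_{n+j},b_{n+j})_{j\in\Z}$, where entries with negative index are $0$. The limit points $\omega=(r_j^\omega,b_j^\omega)_{j\in\Z}$ of the sequence $(\omega_n)$ in the compact space $([0,1]^2)^{\Z}$ are called right limits. They form a compact, shift-invariant set $\Omega$. Each $\omega\in\Omega$ defines a Jacobi matrix on $\ell^2(\Z)$ by
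\begin{equation*}
(J^\omega u)_j:=r_{j+1}^\omega u_{j+1}+b_j^\omega u_j+r_j^\omega u_{j-1}.
\end{equation*}
If $\omega_{n_i}\to\omega$, then for every polynomial $q$ and all $j,l\in\Z$ one has
\begin{equation}\label{eq:rightlimit}
\int q\,p_{n_i+j}\,p_{n_i+l}\dd\mu\to q(J^\omega)_{jl}\quad(i\to\infty).
\end{equation}

We call $E$ a finite gap set if $E=[e_1,e_2]\cup\dots\cup[e_{2d+1},e_{2d+2}]$ with $e_1<\dots<e_{2d+2}$. Its equilibrium measure $\sigma_E$ has the form
\begin{equation}\label{eq:density}
\frac1\pi\,\frac{\prod_{i=1}^d|x-\xi_i|}{\prod_{i=1}^{2d+2}|x-e_i|^{1/2}}\,1_E(x)\dd x
\end{equation}
with certain $\xi_i\in(e_{2i},e_{2i+1})$. Part (i) of the following theorem combines Widom's regularity criterion with the weak convergence of Christoffel--Darboux kernels \cite{Si07,Si09}. Part (ii) is the Denisov--Rakhmanov--Remling theorem \cite[Theorem 1.8]{Re11}, together with the standard description of the isospectral torus \cite[Chapter 5]{Si11}.

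\begin{theorem}\label{thm:finitegap}
Let $E$ be a finite gap set, and let $\mu'>0$ a.e.\ on $E$.
\begin{enumerate}[(i)]
\item The measures $K_n\mu/(n+1)$ converge weakly to $\sigma_E$.
\item For every $\omega\in\Omega$, the spectral measure of $J^\omega$ w.r.t.\ $\delta_0$ has the form \eqref{eq:density} with certain $\xi_i\in[e_{2i},e_{2i+1}]$. If $E=[-1,1]$, then $r_j^\omega\equiv1/2$ and $b_j^\omega\equiv0$.
\end{enumerate}
\end{theorem}

The spectral measures in (ii) are all dominated by one multiple of $\sigma_E$. By \eqref{eq:rightlimit}, the assumptions of Theorem~\ref{thm:finitegap} therefore imply
\begin{equation}\label{eq:dominated}
\limsup_{n\to\infty}\int fp_n^2\dd\mu\leq C\int f\dd\sigma_E\quad(f\geq0\text{ continuous}),
\end{equation}
where $C$ depends only on $E$.

Finally, let $W$ be the algebra of absolutely convergent Chebyshev series $\sum f_nT_n$ on $[-1,1]$. If $(P_n)$ is symmetric, then the image of $\mu$ under $\cos t\mapsto e^{2it}$ $(0\leq t\leq\pi)$ has the Verblunsky coefficients $(2c_{n+1}-1)_{n\in\N_0}$ \cite{DG86}. Thus Baxter's theorem \cite[Theorem 5.2.1]{Si05} takes the following form.

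\begin{theorem}\label{thm:baxter}
Let $(P_n)$ be symmetric. Then $\sum_n|c_n-1/2|<\infty$ if and only if $\mu=w\,\sigma_{[-1,1]}$ for a strictly positive function $w\in W$.
\end{theorem}

\section{Boundedness of the Haar weights}\label{sec:bounded}

We prove the main result in a quantitative form.

\begin{theorem}\label{thm:bounded}
Let $X$ be a unimodular discrete hypergroup. If $\ell^1(h)$ is amenable, then $h$ is bounded. More precisely, let $\ell^1(h)$ have an approximate diagonal bounded by $C\geq1$, and let $z_1,\dots,z_J\in X$ satisfy
\begin{equation}\label{eq:chain}
h(z_{j+1})\geq4096\,C^5h(z_j)^2\quad(1\leq j<J).
\end{equation}
Then $J\leq32C^2$.
\end{theorem}

There is no bound for $\sup h$ in terms of $C$. For $q\geq1$, consider the hypergroup $\{e,z\}$ with $\eps_z^2=q^{-1}\eps_e+(1-q^{-1})\eps_z$, so that $h(z)=q$. With the idempotent $p:=(\eps_e+q\eps_z)/(1+q)$, the element $p\otimes p+(1-p)\otimes(1-p)$ is a diagonal of norm at most $5$.

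What can be bounded is the number of different orders of magnitude of $h$. An approximate diagonal provides a finite measure on $X\times X$. We will show that, for each $z_j$, a fixed part of the mass of $\eps_x\eps_y$ has density roughly between $h(z_j)^{-1}$ and $h(z_j)^{-1/2}$ w.r.t.\ the Haar measure, on average over the pairs $(x,y)$. Since $\eps_x\eps_y$ has total mass $1$, only boundedly many of these ranges can be disjoint.

Let $\tau(f)$ be the coefficient of $\eps_e$ in $f\in\ell^1(h)$. By unimodularity, $\tau$ is a trace. Hence
\begin{equation*}
t(x,y,z):=\tau(\eps_x\eps_y\eps_z)=\frac{g(x,y;\bar z)}{h(z)}
\end{equation*}
is invariant under cyclic permutations of its arguments, and therefore
\begin{equation}\label{eq:stochastic}
\sum_xh(x)t(x,y,z)=\sum_yh(y)t(x,y,z)=\sum_zh(z)t(x,y,z)=1.
\end{equation}
In particular, $t(x,y,z)\leq1/\max\{h(x),h(y),h(z)\}$. The following inequality takes the place of submultiplicativity.

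\begin{lemma}\label{lma:four}
For all $x,y,u,v,z\in X$,
\begin{equation*}
g(x,y;\bar z)\,g(u,v;z)\leq h(z)\sum_{s\in X}h(s)\,t(y,u,s)\,t(v,x,\bar s).
\end{equation*}
\end{lemma}

\begin{proof}
The sum on the right equals $\tau((\eps_y\eps_u)(\eps_v\eps_x))$. Since $\tau$ is a trace, it also equals
\begin{equation*}
\tau((\eps_x\eps_y)(\eps_u\eps_v))=\sum_{w\in X}\frac{g(x,y;\bar w)g(u,v;w)}{h(w)}.
\end{equation*}
All terms are nonnegative, and we keep the one with $w=z$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:bounded})]
If $h$ is unbounded, then there are arbitrarily long chains \eqref{eq:chain}. So it suffices to prove the second assertion. Let $Z:=\{z_1,\bar z_1,\dots,z_J,\bar z_J\}$. Choose $m=\sum m(u,v)\,\eps_u\otimes\eps_v$ with
\begin{equation*}
\|m\|\leq C,\qquad\|\pi(m)-\eps_e\|\leq\frac14,\qquad\|\eps_z\cdot m-m\cdot\eps_z\|\leq\frac14\quad(z\in Z).
\end{equation*}
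Put $m_1(u):=\sum_v|m(u,v)|$ and $m_2(v):=\sum_u|m(u,v)|$. Both functions have total mass at most $C$.

\textit{Step 1:} we attach a nonnegative kernel to each $z\in Z$. We have
\begin{equation*}
(\eps_z\cdot m)(u,v)=\sum_wg(z,w;u)m(w,v),\qquad(m\cdot\eps_z)(u,v)=\sum_wm(u,w)g(w,z;v).
\end{equation*}
Define $\rho_z:=\min\{|\eps_z\cdot m|,|m\cdot\eps_z|\}$ pointwise. The second formula gives
\begin{equation}\label{eq:rho1}
\sum_v\rho_z(u,v)\leq m_1(u),\qquad h(z)\rho_z(u,v)\leq m_1(u)h(v),
\end{equation}
because $g(w,z;v)=h(v)t(w,z,\bar v)\leq h(v)/h(z)$. In the same way, the first formula gives
\begin{equation}\label{eq:rho2}
\sum_u\rho_z(u,v)\leq m_2(v),\qquad h(z)\rho_z(u,v)\leq h(u)m_2(v).
\end{equation}
The sum $\sum_{u,v}(\eps_z\cdot m)(u,v)g(u,v;z)$ is the coefficient of $\eps_z$ in $\eps_z\pi(m)$, so its modulus is at least $3/4$. Since $\rho_z\geq|\eps_z\cdot m|-|\eps_z\cdot m-m\cdot\eps_z|$ and $0\leq g\leq1$, it follows that
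\begin{equation}\label{eq:rho3}
\sum_{u,v}\rho_z(u,v)g(u,v;z)\geq\frac12.
\end{equation}

In the next two steps, $z\in\{z_1,\dots,z_J\}$ and $x,y\in X$ are fixed. Put
\begin{equation*}
R_z:=\sqrt{\frac{h(z)}{4C}},\qquad R_z':=32C^2h(z).
\end{equation*}
We call a triple in $X^3$ \emph{heavy} if its value of $t$ is at least $1/R_z$, \emph{light} if this value is less than $1/R_z'$, and \emph{medium} otherwise. For $v,w\in X$, let
\begin{equation*}
\theta_z(v,w):=\sum_{s:\;(v,w,s)\text{ medium}}h(s)t(v,w,s).
\end{equation*}

\textit{Step 2:} we discard the pairs which are linked by two heavy triples. Let $B$ be the set of all $(u,v)$ for which there is an $s$ such that both $(y,u,s)$ and $(v,x,\bar s)$ are heavy. Fix $u$. By \eqref{eq:stochastic} and $h\geq1$, the triple $(y,u,s)$ is heavy for at most $R_z$ elements $s$. For each such $s$, again by \eqref{eq:stochastic}, the elements $v$ for which $(v,x,\bar s)$ is heavy have total Haar weight at most $R_z$. Thus $\sum_{v:(u,v)\in B}h(v)\leq R_z^2$, and \eqref{eq:rho1} yields
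\begin{equation*}
\sum_{(u,v)\in B}\rho_z(u,v)\leq\frac{CR_z^2}{h(z)}=\frac14.
\end{equation*}
By \eqref{eq:rho3}, we get $\sum_{(u,v)\notin B}\rho_z(u,v)g(u,v;z)\geq1/4$. Lemma~\ref{lma:four} now gives
\begin{equation}\label{eq:main}
\frac14\,g(x,y;\bar z)\leq\sum_{(u,v)\notin B}\;\sum_sh(z)\rho_z(u,v)\,h(s)\,t(y,u,s)\,t(v,x,\bar s).
\end{equation}

\textit{Step 3:} we estimate the right-hand side of \eqref{eq:main}. In each term, at least one of the two triples is light or medium.
\begin{itemize}
\item If one triple is light, we bound its value by $1/R_z'$ and sum the other one over $s$ by \eqref{eq:stochastic}. Since $\rho_z$ has total mass at most $C$, these terms contribute at most $2Ch(z)/R_z'=1/(16C)$.
\item If $(y,u,s)$ is medium, we use $h(z)\rho_z(u,v)\leq m_1(u)h(v)$ and $\sum_vh(v)t(v,x,\bar s)=1$. These terms contribute at most $\sum_um_1(u)\theta_z(y,u)$.
\item If $(v,x,\bar s)$ is medium, we use $h(z)\rho_z(u,v)\leq h(u)m_2(v)$ and $\sum_uh(u)t(y,u,s)=1$. These terms contribute at most $\sum_vm_2(v)\theta_z(v,x)$.
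\end{itemize}
Consequently, for all $x,y\in X$,
\begin{equation}\label{eq:pointwise}
\frac14\,g(x,y;\bar z)\leq\frac1{16C}+\sum_um_1(u)\theta_z(y,u)+\sum_vm_2(v)\theta_z(v,x).
\end{equation}

\textit{Step 4:} we multiply \eqref{eq:pointwise} by $\rho_{\bar z}(x,y)$ and sum over $x$ and $y$. Applying \eqref{eq:rho1}, \eqref{eq:rho2} and \eqref{eq:rho3} to $\bar z$, we obtain
\begin{equation*}
\frac18\leq\frac1{16}+2\Theta_z,\qquad\text{where}\quad\Theta_z:=\sum_{v,w}m_2(v)m_1(w)\theta_z(v,w).
\end{equation*}
So $\Theta_{z_j}\geq1/32$ for every $j$. Condition \eqref{eq:chain} says that $R_{z_{j+1}}\geq R_{z_j}'$. Hence no triple is medium for two different indices $j$, and \eqref{eq:stochastic} gives $\sum_j\theta_{z_j}(v,w)\leq1$ for all $v,w$. Therefore
\begin{equation*}
\frac{J}{32}\leq\sum_{j=1}^J\Theta_{z_j}\leq\sum_{v,w}m_2(v)m_1(w)\leq C^2.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
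Theorem~\ref{thm:bounded} also applies to hypergroups which are unrelated to orthogonal polynomials. For a fusion algebra with dimension function $d$, commutative or not, one has $h=d^2$. So amenability of its $L^1$-algebra forces the dimensions to be bounded. For the double coset hypergroup of a unimodular group $G$ w.r.t.\ a compact open subgroup $K$, amenability of the $L^1$-algebra forces the indices $[K:K\cap gKg^{-1}]$ $(g\in G)$ to be bounded.
\end{remark}

\section{Right limits and a characterization of amenability}\label{sec:amen}

From now on, we consider polynomial hypergroups.

\begin{theorem}\label{thm:amen}
Let $E$ be a finite gap set. Then $\ell^1(h)$ is amenable if and only if $h$ is bounded and $\mu|_E\leq C\sigma_E$ for some constant $C$.
\end{theorem}

\begin{corollary}\label{cor:baxter}
Let $(P_n)$ be symmetric with $\widehat{\N_0}=[-1,1]$. Then the following are equivalent:
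\begin{enumerate}[(i)]
\item $\ell^1(h)$ is amenable.
\item $\sum_{n=1}^\infty|c_n-1/2|<\infty$.
\item $\ell^1(h)=W$ as algebras of functions on $[-1,1]$.
\end{enumerate}
\end{corollary}

The sufficiency part of Theorem~\ref{thm:amen} comes from a criterion which is valid for arbitrary supports.

\begin{proposition}\label{prp:suff}
Let $h$ be bounded. Assume that some weak limit point $\sigma$ of the measures $K_n\mu/(n+1)$ satisfies $\supp\sigma=E$ and $\mu|_E\leq C\sigma$. Then $\ell^1(h)$ is amenable.
\end{proposition}

If $h$ is bounded, then the kernels $\frac1{n+1}\sum_{j\leq n}p_j\otimes p_j$ are bounded and asymptotically central. However, their images $K_n/(n+1)$ under $\pi$ need not converge in norm, not even for the Chebyshev polynomials. We will pass to right limits and correct the kernels by a trace identity for matrices of rank two. This needs two lemmas.

\begin{lemma}\label{lma:G}
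Let $h\leq L$. For all $\omega\in\Omega$ and $j,l\in\Z$, the series
\begin{equation*}
G_{jl}^\omega:=\sum_{n=0}^\infty h(n)P_n(J^\omega)_{jl}\,P_n
\end{equation*}
has nonnegative coefficients, and $\|G_{jl}^\omega\|\leq L$. Moreover:
\begin{enumerate}[(i)]
\item $\int qG_{jl}^\omega\dd\mu=q(J^\omega)_{jl}$ for every polynomial $q$.
\item $G_{jl}^\omega=G_{lj}^\omega$, $G_{jj}^\omega\geq0$ on $S$, and
\begin{equation}\label{eq:Grec}
xG_{jl}^\omega=r_{j+1}^\omega G_{j+1,l}^\omega+b_j^\omega G_{jl}^\omega+r_j^\omega G_{j-1,l}^\omega.
\end{equation}
\item For every $x\in E$, the matrix $(G_{jl}^\omega(x))_{j,l\in\Z}$ has rank at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rightlimit}, $G_{jl}^\omega$ is the coefficientwise limit of the products $p_{n_i+j}p_{n_i+l}$. By property (P), these products have nonnegative coefficients with sum at most $L$. This proves the first assertion, and (i) follows from orthogonality.

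An element of $\ell^1(h)$ is determined by its integrals against polynomials, so (i) implies the symmetry and \eqref{eq:Grec}. It also shows that $G_{jj}^\omega\mu$ is the spectral measure of $J^\omega$ w.r.t.\ $\delta_j$. Hence $G_{jj}^\omega\geq0$ on $S$.

For (iii), note that the zeros of the sequence $(r_j^\omega)$ cut $\Z$ into intervals, and $J^\omega$ is the direct sum of the corresponding blocks. If $j$ belongs to a finite block with characteristic polynomial $q$, then $qG_{jl}^\omega=0$ by (i). So $G_{jl}^\omega$ vanishes at all but finitely many points of $S$, and by continuity it vanishes on $E$. For $x\in E$, every column of the matrix is therefore a solution of \eqref{eq:Grec} which vanishes on the finite blocks. A block equal to $\Z$ carries a two-dimensional space of solutions. Otherwise there are at most two infinite blocks. They are half-lines, and each of them carries a one-dimensional space of solutions.
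\end{proof}

The coefficients of $G_{jl}^\omega$ depend continuously on $\omega$, and $\ell^1(h)$ is separable. So $\omega\mapsto G_{jl}^\omega$ is bounded and Borel measurable, and the integrals below exist as Bochner integrals.

\begin{lemma}\label{lma:k}
Let $h$ be bounded, and let $\sigma$ be a weak limit point of $K_n\mu/(n+1)$. There is a shift-invariant probability measure $\PP$ on $\Omega$ such that
\begin{equation*}
k:=\int_\Omega G_{00}^\omega\dd\PP(\omega)\in\ell^1(h)
\end{equation*}
satisfies $\sigma=k\mu$. Moreover, $k(1)\geq1$, and $k=0$ on $S\setminus E$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $K_n\mu/(n+1)\to\sigma$ and the measures $\frac1{n+1}\sum_{j=0}^n\delta_{\omega_j}$ converge weakly. Their limit $\PP$ is shift-invariant and concentrated on $\Omega$. For every polynomial $q$, Lemma~\ref{lma:G} (i) gives
\begin{equation*}
\int q\dd\sigma=\int_\Omega q(J^\omega)_{00}\dd\PP(\omega)=\int qk\dd\mu.
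\end{equation*}
The coefficients of $k$ are nonnegative, and the coefficient of $P_0$ is $1$. So $k(1)\geq1$. If $x$ is isolated in $S$, then $K_n(x)\mu(\{x\})\leq1$ gives $\sigma(\{x\})=0$, so $k(x)=0$.
\end{proof}

\begin{proof}[Proof (Proposition~\ref{prp:suff})]
Let $h\leq L$, and let $\PP$ and $k$ be as in Lemma~\ref{lma:k}.

\textit{Step 1:} we show that $k$ is bounded away from zero on $E$. Since $\mu|_E\leq Ck\mu$, the set $\{x\in E:k(x)<1/C\}$ is $\mu$-null and hence $\sigma$-null. It is relatively open in $E=\supp\sigma$, so it is empty. Since $k=0$ on $S\setminus E$, it follows that $E$ is open in $S$ and that $S\setminus E$ is finite. By Shilov's idempotent theorem, the functions $1_E$ and $1_{\{\xi\}}$ $(\xi\in S\setminus E)$ belong to $\ell^1(h)$.

\textit{Step 2:} we construct asymptotically central kernels. For $N\in\N$ and $\omega\in\Omega$, define
\begin{equation*}
k_N^\omega:=\frac1N\sum_{j=1}^NG_{jj}^\omega,\qquad Y_{il}:=\frac1N\sum_{j=1}^NG_{ij}^\omega\otimes G_{jl}^\omega.
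\end{equation*}
Then $\|Y_{il}\|\leq L^2$. By \eqref{eq:Grec}, the expression $N(x\cdot Y_{il}-Y_{il}\cdot x)$ telescopes to
\begin{equation*}
r_{N+1}^\omega(G_{i,N+1}^\omega\otimes G_{Nl}^\omega-G_{iN}^\omega\otimes G_{N+1,l}^\omega)+r_1^\omega(G_{i0}^\omega\otimes G_{1l}^\omega-G_{i1}^\omega\otimes G_{0l}^\omega),
\end{equation*}
which has norm at most $4L^2$. Hence
\begin{equation*}
V_N^\omega:=\frac3N\sum_{i=1}^Nk_N^\omega\cdot Y_{ii}-\frac2{N^2}\sum_{i,l=1}^NG_{li}^\omega\cdot Y_{il}
\end{equation*}
satisfies
\begin{equation}\label{eq:V}
\|V_N^\omega\|\leq5L^3,\qquad\|x\cdot V_N^\omega-V_N^\omega\cdot x\|\leq\frac{20L^3}{N}.
\end{equation}
Let $\Gamma:=(G_{jl}^\omega/N)_{j,l=1}^N$. Then $k_N^\omega=\tr\Gamma$ and $\pi(V_N^\omega)=3\tr\Gamma\tr\Gamma^2-2\tr\Gamma^3$. By Newton's identities, $(\tr\Gamma)^3-3\tr\Gamma\tr\Gamma^2+2\tr\Gamma^3$ is six times the sum of the principal $3\times3$ minors of $\Gamma$. So Lemma~\ref{lma:G} (iii) yields
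\begin{equation}\label{eq:cube}
\pi(V_N^\omega)=(k_N^\omega)^3\quad\text{on }E.
\end{equation}

\textit{Step 3:} we average and normalize. By the ergodic theorem for Bochner integrable functions \cite[Section 4.2]{Kr85}, $k_N^\omega$ converges in norm to some $k^\omega$ for $\PP$-almost every $\omega$, and $\int k^\omega\dd\PP=k$. By dominated convergence,
\begin{equation*}
\int_\Omega(k_N^\omega)^3\dd\PP\to\widetilde k:=\int_\Omega(k^\omega)^3\dd\PP
\end{equation*}
in norm. Since $k^\omega\geq0$ on $S$, Jensen's inequality and Step 1 give $\widetilde k\geq k^3>0$ on $E$. The structure space is $S$, so there is an $f\in\ell^1(h)$ with $f=1/\widetilde k$ on $E$ and $f=0$ on $S\setminus E$. Put
\begin{equation*}
m_N:=f\cdot\int_\Omega V_N^\omega\dd\PP+\sum_{\xi\in S\setminus E}1_{\{\xi\}}\otimes1_{\{\xi\}}.
\end{equation*}
By \eqref{eq:V}, this sequence is bounded and $x\cdot m_N-m_N\cdot x\to0$. By \eqref{eq:cube}, we have $\pi(m_N)\to1$ in norm. Since $x$ generates $\ell^1(h)$, the sequence is a bounded approximate diagonal.
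\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:amen})]
By Theorem~\ref{thm:bounded}, we may assume in both directions that $h$ is bounded. Then $K_n=\mathcal{O}(n)$ on $S$, so $\mu'>0$ a.e.\ on $E$ by Lemma~\ref{lma:christoffel} (i). Thus Theorem~\ref{thm:finitegap} applies. If $\mu|_E\leq C\sigma_E$, then Proposition~\ref{prp:suff} with $\sigma=\sigma_E$ gives amenability.

Conversely, let $(m_i)$ be a bounded approximate diagonal. By separability, we may assume that it is a sequence which converges coefficientwise to some $m\in\ell^1(\N_0\times\N_0)$. Multiplication by $x$ acts by a tridiagonal matrix, so $x\cdot m=m\cdot x$. Hence $m$, regarded as a continuous function on $S\times S$, vanishes off the diagonal. It follows that $\pi(m)=0$ on $E$.

Let $f\geq0$ be continuous, and put $F(j,l):=\int fP_jP_l\dd\mu$. If one index is fixed and the other one tends to infinity, then $F(j,l)\to0$ by Bessel's inequality. If both indices tend to infinity, we use the Cauchy--Schwarz inequality, $h\geq1$ and \eqref{eq:dominated}. Altogether, $\limsup_{j+l\to\infty}|F(j,l)|\leq C\int f\dd\sigma_E$. Since $m_i-m$ is bounded and tends to $0$ coefficientwise, we obtain
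\begin{equation*}
\left|\int f\,(1-\pi(m))\dd\mu\right|=\lim_{i\to\infty}\Bigl|\sum_{j,l}(m_i-m)(j,l)F(j,l)\Bigr|\leq C\int f\dd\sigma_E,
\end{equation*}
with $C$ independent of $f$. So $\operatorname{Re}(1-\pi(m))\,\mu\leq C\sigma_E$, and restriction to $E$ gives $\mu|_E\leq C\sigma_E$.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:baxter})]
Assume (ii). Then
\begin{equation}\label{eq:hprod}
h(n)=\frac1{c_n}\prod_{j=1}^{n-1}\frac{1-c_j}{c_j}\quad(n\in\N)
\end{equation}
is bounded, and Theorem~\ref{thm:baxter} and Theorem~\ref{thm:amen} give (i). In particular, $W$ is amenable, so (iii) implies (i) by the closed graph theorem.

Now assume (i). Then $h$ is bounded, so $S=E=[-1,1]$. By Theorem~\ref{thm:amen} and its proof, Theorem~\ref{thm:finitegap} applies, and $\sigma_E=k\mu$ with a strictly positive, and hence invertible, $k\in\ell^1(h)$. The only right limit has $r_j^\omega\equiv1/2$ and $b_j^\omega\equiv0$, so
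\begin{equation*}
q(J^\omega)_{0j}=\int qT_j\dd\sigma_E\quad(j\in\N_0)
\end{equation*}
for every polynomial $q$. By Lemma~\ref{lma:G}, the Chebyshev coefficients of $P_n$ are nonnegative (cf.\ \cite{LR93}). Their sum is $P_n(1)=1$, so $\ell^1(h)\subseteq W$. Lemma~\ref{lma:G} (i) also gives $G_{0j}^\omega=kT_j$. Hence the $T_j$ are bounded in $\ell^1(h)$, which proves (iii). Finally, $\mu=k^{-1}\sigma_E$ with $k^{-1}\in W$, and Theorem~\ref{thm:baxter} yields (ii).
\end{proof}

\section{Weak amenability}\label{sec:weak}

Recall that $U$ is the open set on which $\mu'$ is locally bounded away from zero. No symmetry is assumed in this section.

\begin{theorem}\label{thm:weak}
\begin{enumerate}[(i)]
\item If $H(n)=o(n^{3/2})$, in particular if $h(n)=o(\sqrt n)$, then $\ell^1(h)$ is weakly amenable.
\item If $\sum_{n=1}^\infty\sqrt{H(n)}/n^2<\infty$ and $S\setminus U$ is a Lebesgue null set, then $\ell^1(h)$ is weakly amenable.
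\item If $\inf_{n\in\N}h(n)/n>0$ and $U\neq\emptyset$, then $\ell^1(h)$ is not weakly amenable.
\end{enumerate}
In particular, if $U\neq\emptyset$, $S\setminus U$ is a null set and $h(n)\asymp n^\beta$, then $\ell^1(h)$ is weakly amenable if and only if $\beta<1$.
\end{theorem}

We first show that slow growth makes admissible functionals regular. Let $\osc(f,\delta)$ be the modulus of continuity of $f\in\mathcal{C}[-1,1]$. Let $\D$ be the Banach algebra of Dini continuous functions, with the norm
\begin{equation*}
\|f\|_{\D}:=\|f\|_\infty+\sum_{j=0}^\infty\osc(f,2^{-j}).
\end{equation*}
By dominated convergence, a uniformly convergent sequence converges in $\D$ if its moduli of continuity at the points $2^{-j}$ have a common summable bound. Mollification therefore shows that smooth functions, and hence polynomials, are dense in $\D$.

\begin{lemma}\label{lma:regular}
Let $\varphi$ be admissible.
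\begin{enumerate}[(i)]
\item If $H(n)=\mathcal{O}(n^2)$, then $\varphi$ extends to a bounded functional on $\D$, and for every $\chi\in\mathcal{C}^\infty[-1,1]$ one has
\begin{equation}\label{eq:phiK}
\varphi(\chi K_n)=\mathcal{O}(h(n)).
\end{equation}
\item If $\sum_n\sqrt{H(n)}/n^2<\infty$, then $H(n)=o(n^2)$, and $\varphi(f)=\int_{-1}^1f\phi\dd x$ $(f\in\D)$ for some $\phi\in L^1[-1,1]$ which vanishes a.e.\ outside $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta_j:=2^{-j}\sqrt{H(2^{j+1})}$. For $f\in\mathcal{C}[-1,1]$, let $F(x):=\int_0^xf$ and $F_n:=h(n)\int FP_n\dd\mu$. By Jackson's theorem, $F$ can be approximated uniformly within $C2^{-j}\osc(f,2^{-j})$ by a polynomial of degree at most $2^j$. The Cauchy--Schwarz and Bessel inequalities give
\begin{equation}\label{eq:blocks}
\sum_{2^j<n\leq2^{j+1}}|F_n|\leq C\eta_j\osc(f,2^{-j})\quad(j\in\N_0).
\end{equation}
Moreover, $|F_0|+|F_1|\leq C\|f\|_\infty$. If $f$ is a polynomial, then
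\begin{equation}\label{eq:series}
\varphi(f)=\sum_{n=1}^\infty F_n\varphi(P_n'),
\end{equation}
and the numbers $\varphi(P_n')$ are bounded.

(i) Here $(\eta_j)$ is bounded, so \eqref{eq:series} defines a bounded functional on $\D$. By \eqref{eq:blocks}, we also have $\|q\|\leq C\|q\|_{\mathcal{C}^2}$ for every polynomial $q$. Thus \eqref{eq:CD} and admissibility give
\begin{equation*}
|\varphi(qK_n)|\leq Ch(n)\|q\|\leq Ch(n)\|q\|_{\mathcal{C}^2}.
\end{equation*}
Letting $q\to\chi$ in $\mathcal{C}^2[-1,1]$, we obtain \eqref{eq:phiK}.

(ii) Since $H$ is increasing, the assumption means that $\sum\eta_j<\infty$. So $H(n)=o(n^2)$, and \eqref{eq:series} defines a bounded functional on $\mathcal{C}[-1,1]$, i.e., a complex measure. Let $M$ be a compact null set, and let continuous functions $0\leq f_i\leq1$ decrease to $1_M$. Their primitives tend to $0$ uniformly. By \eqref{eq:blocks} and dominated convergence, $\varphi(f_i)\to0$. Hence the measure vanishes on compact null sets, and it has a density $\phi$.

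Let $I$ be a component of $(-1,1)\setminus S$. If $f$ has compact support in $I$ and integral zero, then $F$ is constant on $S$, so $\varphi(f)=0$. Thus $\phi$ is constant a.e.\ on $I$. The same is true for $x\phi$, because $q\mapsto\varphi(xq)$ is admissible. So $\phi=0$ a.e.\ on $I$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:weak})]
We use Proposition~\ref{prp:known} (i). In parts (i) and (ii), let $\varphi$ be admissible and let $\phi$ be its density from Lemma~\ref{lma:regular} (ii). We have to show that $\phi=0$ a.e.

(i) Let $Q(x,y)=\sum_{m,n\leq d}Q_{mn}P_m(x)P_n(y)$ be a polynomial, and put $Q^\flat(x):=(\partial_xQ)(x,x)$. By admissibility and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:two}
|\varphi(Q^\flat)|\leq C\sum_{m,n\leq d}|Q_{mn}|\leq CH(d)\,\|Q\|_{L^2(\mu\otimes\mu)}.
\end{equation}
Fix $\Lambda>0$ and a Borel subset $M$ of
\begin{equation*}
M_\Lambda:=\{t\in[-1,1]:\mu([t-s,t+s])\leq\Lambda s\text{ for all }s>0\}.
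\end{equation*}
For odd $N$, consider
\begin{equation*}
Q_N(x,y):=(x-y)\,N\int_Mq_N(x-t)^3q_N(y-t)^3\dd t,
\end{equation*}
which has degree at most $3N$ in each variable. Then $Q_N^\flat(x)=N\int_Mq_N(x-t)^6\dd t$. By \eqref{eq:qN} and $q_N(s/N)\to2\sin(s/2)/s$, the functions $Q_N^\flat$ are uniformly bounded and converge in $L^1[-1,1]$ to $\kappa1_M$, where $\kappa:=\int_{\mathbb{R}}(2\sin(s/2)/s)^6\dd s>0$. So $\varphi(Q_N^\flat)\to\kappa\int_M\phi\dd x$.

Put $e_N(s):=(1+N|s|)^{-2}$. Since $N|x-y|\leq(1+N|x-t|)(1+N|y-t|)$, estimate \eqref{eq:qN} yields
\begin{equation*}
|Q_N(x,y)|\leq C\int_Me_N(x-t)e_N(y-t)\dd t\leq\frac CN\quad(x,y\in[-1,1]).
\end{equation*}
For $t\in M_\Lambda$, integration by parts gives $\int e_N(x-t)\dd\mu(x)\leq\Lambda/N$. Hence $\|Q_N\|_{L^1(\mu\otimes\mu)}\leq C\Lambda^2N^{-2}$, and therefore $\|Q_N\|_{L^2(\mu\otimes\mu)}\leq C\Lambda N^{-3/2}$. Now \eqref{eq:two} shows that
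\begin{equation*}
|\varphi(Q_N^\flat)|\leq C\Lambda H(3N)N^{-3/2}\to0.
\end{equation*}
Thus $\int_M\phi\dd x=0$ for every $M$, so $\phi=0$ a.e.\ on $M_\Lambda$. Since $\mu$ has a finite derivative a.e., the sets $M_\Lambda$ $(\Lambda\in\N)$ cover almost all of $[-1,1]$.

(ii) Since $H(n)=o(n^2)$, there is a sequence $n_i\to\infty$ with $h(n_i)/n_i\to0$. Let $I\subseteq U$ be a compact interval. By Lemma~\ref{lma:christoffel} (ii), we may assume that $K_{n_i}/n_i$ has a weak$^*$ limit $K$ in $L^\infty(I)$. By Lemma~\ref{lma:christoffel} (i) and Fatou's lemma, $K>0$ a.e.\ on $I$. By \eqref{eq:phiK}, $\int\chi K\phi\dd x=0$ for all smooth $\chi$ with support in $I$. So $\phi=0$ a.e.\ on $U$, and hence a.e.\ on $S$. Outside $S$, it vanishes by Lemma~\ref{lma:regular} (ii).

(iii) We use that the form $\int f'g$ only needs half a derivative of each factor, as in the case of Beurling and Lipschitz algebras \cite{BCD87}. Choose an interval $[x_0-\delta,x_0+\delta]\subseteq U$, and put $u_n(t):=P_n(x_0+\delta\cos t)\sin t$. This is a trigonometric polynomial of degree $n+1$, and its norm in $L^2[0,2\pi]$ satisfies
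\begin{equation*}
\|u_n\|_2^2\leq\frac2\delta\int_{x_0-\delta}^{x_0+\delta}P_n^2\dd x\leq\frac C{h(n)}\leq\frac C{n+1}.
\end{equation*}
Define $\varphi(q):=\delta\int_0^{2\pi}q(x_0+\delta\cos t)\sin^4t\dd t$. Then $\varphi(1)>0$ and
\begin{equation*}
\varphi(P_m'P_n)=\int_0^{2\pi}(u_m(t)\cos t-u_m'(t)\sin t)\,u_n(t)\dd t.
\end{equation*}
If $m\leq n$, we use $\|u_m'\|_2\leq(m+1)\|u_m\|_2$. If $m>n$, we integrate by parts and use $\|(u_n\sin)'\|_2\leq(n+2)\|u_n\|_2$. In both cases,
\begin{equation*}
|\varphi(P_m'P_n)|\leq(\min\{m,n\}+3)\|u_m\|_2\|u_n\|_2\leq C.
\end{equation*}
So $\varphi$ is a nonzero admissible functional.
\end{proof}

\section{Recurrence coefficients of bounded variation and Tur\'an determinants}\label{sec:BV}

\begin{theorem}\label{thm:BV}
Let $(P_n)$ be symmetric with $\sum_n|c_{n+1}-c_n|<\infty$.
\begin{enumerate}[(i)]
\item $\ell^1(h)$ is amenable if and only if it is right character amenable, and this holds if and only if $h$ is bounded.
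\item $\ell^1(h)$ is point amenable if and only if $\liminf_nh(n)/n^2=0$.
\item If $\ell^1(h)$ is weakly amenable, then $\liminf_nh(n)/n=0$. The converse holds provided that $h(n)=\mathcal{O}(n)$ and that $(c_n)$ is monotone or satisfies $\sum_n|c_{n+1}-c_n|\log n<\infty$.
\end{enumerate}
\end{theorem}

In particular, let $(c_n)$ be monotone, and let $h(n)/n$ have a limit in $[0,\infty]$. Then $\ell^1(h)$ is weakly amenable if and only if this limit is $0$.

For the proof, we put $\lambda_n:=r_n^2$ and consider the Tur\'an determinants
\begin{equation}\label{eq:turan}
\Delta_n:=\lambda_{n+1}p_n^2-r_nr_{n+1}p_{n-1}p_{n+1}=\lambda_{n+1}(p_n^2+p_{n+1}^2)-xr_{n+1}p_np_{n+1}.
\end{equation}
The recurrence relation gives
\begin{equation}\label{eq:dombrowski}
\Delta_n-\Delta_{n-1}=(\lambda_{n+1}-\lambda_n)p_n^2\quad(n\in\N),
\end{equation}
cf.\ \cite{DN86}. Summing \eqref{eq:turan} and using $xp_j^2=r_{j+1}p_jp_{j+1}+r_jp_{j-1}p_j$, we also get
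\begin{equation}\label{eq:turansum}
\frac{1-x^2}2K_n=\sum_{j=0}^n\Delta_j+\sum_{j=0}^n\Bigl(\frac12-\lambda_j-\lambda_{j+1}\Bigr)p_j^2-\lambda_{n+1}p_{n+1}^2+\frac x2r_{n+1}p_np_{n+1}.
\end{equation}

\begin{proof}[Proof (Theorem~\ref{thm:BV})]
Let $c:=\lim_nc_n$. Since $h\geq1$ and $h(n+1)/h(n)=a_n/c_{n+1}$, we have $c\leq1/2$. If $c<1/2$, then $h$ grows at least exponentially, and none of the four amenability properties holds by Proposition~\ref{prp:known} (iii). So all assertions are true in this case.

Let $c=1/2$ from now on. Then $h(n+1)/h(n)\to1$, and $(\lambda_n)$ has bounded variation and limit $1/4$. By a theorem of M\'at\'e and Nevai \cite{MN83}, $\mu$ is absolutely continuous on $(-1,1)$ with a positive continuous density. In particular, $S=\widehat{\N_0}=[-1,1]$ and $U=(-1,1)$.

We recall the estimates behind that theorem. On a compact subset of $(-1,1)$, formula \eqref{eq:turan} shows that $\Delta_n\asymp p_n^2+p_{n+1}^2>0$ for large $n$. So $\Delta_n/\Delta_{n-1}=1+\mathcal{O}(|\lambda_{n+1}-\lambda_n|)$ by \eqref{eq:dombrowski}. Hence $\Delta_n$ converges locally uniformly on $(-1,1)$ to a positive continuous function $\Delta$. Together with Bernstein's inequality, this gives
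\begin{equation}\label{eq:local}
p_n^2+p_{n+1}^2\asymp1,\qquad p_n'=\mathcal{O}(n)\qquad\text{locally uniformly on }(-1,1).
\end{equation}

(i) Let $h$ be bounded. By Theorem~\ref{thm:finitegap} and Lemma~\ref{lma:k}, $\sigma_{[-1,1]}=k\mu$ with a continuous function $k$. Both measures are symmetric and have positive continuous densities on $(-1,1)$. So $k$ is even and positive on $(-1,1)$, and $k(\pm1)\geq1$. Thus $\mu\leq C\sigma_{[-1,1]}$, and $\ell^1(h)$ is amenable by Theorem~\ref{thm:amen}.

Now let $h$ be unbounded. We first show that $h(n)\to\infty$. Let $\gamma_m$ be the leading coefficient of $p_m$, where $m\in\N$. Since $p_m/\gamma_m$ has minimal $L^2(\mu)$-norm among the monic polynomials of degree $m$, comparison with $2^{1-m}T_m$ gives $\gamma_m\geq2^{m-1}$. On the other hand, $\int P_mP_nP_{n+m}\dd\mu=g(n,n+m;m)/h(m)\leq1/h(m)$. Therefore
\begin{equation*}
\gamma_m\,r_{n+1}\cdots r_{n+m}=\int p_mp_np_{n+m}\dd\mu\leq\sqrt{\frac{h(n)h(n+m)}{h(m)}}.
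\end{equation*}
Letting $n\to\infty$, we obtain $\sqrt{h(m)}\leq2\liminf_nh(n)$ for every $m$. So $h(n)\to\infty$, and \eqref{eq:local} gives $P_n(0)\to0$.

We finish with a known argument, cf.\ \cite{FLS04}. If $\ell^1(h)$ were right character amenable, there would be a bounded net $(u_i)$ with $u_i(0)=1$ and $\|xu_i\|\to0$. Let $u$ be a weak$^*$ cluster point in $\ell^1=c_0^*$. Then $xu=0$, and $u(0)=1$ because $P_n(0)\to0$. This contradicts the continuity of $u$ on $[-1,1]$. Since amenability implies right character amenability, (i) follows.

(ii) By \eqref{eq:CD}, $P_{n+1}'(1)-P_n'(1)=H(n)/(a_nh(n))\geq1$. So the sequences $(P_n'(\pm1))$ are unbounded. For $x\in(-1,1)$, \eqref{eq:local} gives $K_n(x)\asymp n$. Since $K_n=r_{n+1}(p_{n+1}'p_n-p_n'p_{n+1})$, it also gives
\begin{equation*}
|p_n'(x)|+|p_{n+1}'(x)|\asymp n.
\end{equation*}
As $h(n+1)\asymp h(n)$, the sequence $(P_n'(x))$ is bounded if and only if $\inf_{n\in\N}h(n)/n^2>0$. Now apply Proposition~\ref{prp:known} (ii).

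(iii) The first assertion follows from Theorem~\ref{thm:weak} (iii). For the converse, let $h(n)=\mathcal{O}(n)$ and $\liminf_nh(n)/n=0$. If $(c_n)$ is monotone, then \eqref{eq:hprod} yields
\begin{equation*}
4(n-1)\left|c_n-\tfrac12\right|\leq|\log(c_nh(n))|=\mathcal{O}(\log n),
\end{equation*}
and therefore $\sum_n|c_{n+1}-c_n|\sum_{j=1}^n1/j=\sum_j|c_j-1/2|/j<\infty$. So under either assumption we have
\begin{equation}\label{eq:logBV}
\sum_n|\lambda_{n+1}-\lambda_n|\log n<\infty,\qquad\text{and hence}\quad\left|\lambda_n-\tfrac14\right|\log n\to0.
\end{equation}

Let $\varphi$ be admissible, extended to $\D$ by Lemma~\ref{lma:regular} (i), and let $\chi\in\mathcal{C}_c^\infty(-1,1)$. By \eqref{eq:local}, the functions $\chi p_n^2$ and $\chi p_np_{n+1}$ are uniformly bounded and have Lipschitz constants $\mathcal{O}(n)$. So their norms in $\D$ are $\mathcal{O}(\log n)$. By \eqref{eq:dombrowski} and \eqref{eq:logBV}, $\chi\Delta_n\to\chi\Delta$ in $\D$. By \eqref{eq:turansum} and \eqref{eq:logBV}, it follows that
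\begin{equation*}
\frac1n\,\frac{1-x^2}2\,\chi K_n\to\chi\Delta\quad\text{in }\D.
\end{equation*}
Applying \eqref{eq:phiK} along a sequence with $h(n)/n\to0$, we get $\varphi(\chi\Delta)=0$ for every $\chi\in\mathcal{C}_c^\infty(-1,1)$.

Given $\psi\in\mathcal{C}_c^\infty(-1,1)$, choose $\chi$ equal to $1$ on an open interval containing $\supp\psi$. Since $\chi\Delta\in\D$ and $\Delta>0$, we have $\psi/\Delta\in\D$. Take polynomials $f_i\to\psi/\Delta$ in $\D$. Then $\varphi(\psi)=\lim_i\varphi(f_i\chi\Delta)=0$.

Every polynomial which vanishes at $\pm1$ is a uniform limit of such functions $\psi$ with bounded Lipschitz constants, and so it is their limit in $\D$. Hence $\varphi(q)=s_+q(1)+s_-q(-1)$ with constants $s_\pm$. The functionals $q\mapsto\varphi((1\pm x)q)=2s_\pm q(\pm1)$ are admissible, whereas the sequences $(P_n'(\pm1))$ are unbounded. Thus $s_\pm=0$, and $\varphi=0$.
\end{proof}

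\begin{remark}\label{rem:poll}
Consider the associated symmetric Pollaczek polynomials with parameters $\alpha>-1/2$ and $\lambda,\nu\geq0$. Their coefficients $c_n$ increase to $1/2$ \cite[Theorem 4.1]{Ka18}. If $\lambda>0$, then $(1-2c_n)^2\geq1-4c_na_{n-1}\sim2\lambda/n$. So $h$ grows faster than every power of $n$ by \eqref{eq:hprod}. If $\lambda=0$, then the formulas in \cite[Section 4]{Ka18} give
\begin{equation*}
h(n)\asymp\begin{cases}n^{1+2\alpha},&\nu=0,\\ n^{1+2|\alpha|},&\nu>0,\ \alpha\neq0,\\ n\log^2n,&\nu>0,\ \alpha=0.\end{cases}
\end{equation*}
By Theorem~\ref{thm:BV}, $\ell^1(h)$ is point amenable exactly for $\lambda=0$ and $\alpha<1/2$, weakly amenable exactly for $\lambda=\nu=0$ and $\alpha<0$, and never right character amenable. This recovers \cite[Theorem 5.1]{Ka18}.
\end{remark}

\begin{remark}\label{rem:limits}
The following cases are not covered. Theorem~\ref{thm:bounded} uses that $\tau$ is a trace, and it makes no assertion about non-unimodular hypergroups. If $E$ is not a finite gap set, then Theorem~\ref{thm:bounded} and Proposition~\ref{prp:suff} give a necessary and a sufficient condition for amenability, and we do not claim that they match. We do not know whether the assumption on $S\setminus U$ can be dropped in Theorem~\ref{thm:weak} (ii). For monotone $(c_n)$, weak amenability remains undecided only if $h(n)/n$ has lower limit $0$ and upper limit $\infty$.
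\end{remark}

\end{document}
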